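\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\rem}[1]{\medskip\noindent\textit{Remark:} #1\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\title{\textsc{Instability of Einstein metrics with an umbilic hypersurface or a warped product structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed Einstein manifold of positive scalar curvature containing $N$ disjoint closed totally umbilic hypersurfaces has at least $N$ unstable directions, unless it has constant curvature. In particular, a single isometric reflection forces instability. We also prove that closed warped product Einstein manifolds of positive scalar curvature are unstable in every dimension. Among stable, simply connected Einstein manifolds of positive scalar curvature, the round sphere is the only one that contains a totally geodesic hypersurface or is a warped product, even locally. The instability of Böhm's metrics is a special case.
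\end{abstract}

\section{Introduction}

Einstein metrics, the solutions of
$$\Ric(g)=\Lambda g,$$
are the critical points of the total scalar curvature among metrics of fixed volume on a closed manifold $M^n$. For $\Lambda>0$, many of the known inhomogeneous examples come from a warped product ansatz. This is the case for Böhm's sequences on spheres and products of spheres of dimensions $5$ to $9$ \cite{Boh}, and for the more recent metrics of Nienhaus--Wink \cite{NW}, Buttsworth--Hodgkinson \cite{BH}, Wang \cite{Wan} and Huang \cite{Hua}.

An Einstein metric is \textit{unstable} if the second variation is positive on some transverse-traceless (TT) tensor. Equivalently, the Lichnerowicz Laplacian $\Delta_L$ has an eigenvalue below $2\Lambda$ on TT tensors. The number of such eigenvalues is the \textit{coindex}. Stable metrics with $\Lambda>0$ are expected to be special. For instance, a conjecture attributed to Hamilton says that the only simply connected ones in dimension four are the standard $S^4$ and $\mathbb{CP}^2$ (see \cite{BHM}, Section 2.2). We refer to \cite{SS} for a survey.

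Gibbons, Hartnoll and Pope \cite{GHP} proved that the Böhm metrics on $S^3\times S^2$ and $S^3\times S^3$ have negative modes, which make the associated generalised black holes unstable. Verger \cite{Ver} showed that the number of negative modes tends to infinity along every Böhm sequence, and Delay \cite{Del} described the lowest ones far along the sequence on $S^3\times S^2$. Both results use the degeneration of the sequence. Without assuming cohomogeneity one, Batat, Hall and Murphy \cite{BHM} proved that closed warped products are unstable for the Ricci flow when $n\leqslant6$, and treated some families in higher dimensions. In dimension four, Biquard and Ozuch \cite{BO} obtained instability results for conformally Kähler metrics, and Ozuch \cite{OzB} for his metrics on connected sums of $S^2\times S^2$. Ozuch also derived instability from a bounded Killing field on non-compact Ricci-flat manifolds \cite{OzA}.

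In this paper we ask which geometric feature is responsible for the instability of metrics such as Böhm's. It turns out that one hypersurface is enough. No group action, conical limit or restriction on the dimension is needed (see Section \ref{secMain} for the precise statements).

\begin{theoA}
Let $(M^n,g)$ be a closed Einstein manifold with $\Lambda>0$, not of constant curvature. If $M$ contains $N$ pairwise disjoint, closed, embedded, totally umbilic hypersurfaces, then $\Delta_L$ has at least $N$ eigenvalues smaller than $\frac{n}{n-1}\Lambda$ on TT tensors. In particular, the coindex of $g$ is at least $N$.
\end{theoA}

The mirror of a reflection is totally geodesic, so Theorem A applies to each of the warped metrics listed above. It also applies to the double of any compact Einstein manifold with $\Lambda>0$ and totally geodesic boundary, that is, to the real tunnelling geometries of Gibbons and Hartle \cite{GHle}. For a Böhm metric $dt^2+f_1^2g_{S^k}+f_2^2g_{S^l}$, it bounds the coindex from below by the number of critical points of $f_1/f_2$. This gives an effective version of the divergence of the coindex proved in \cite{Ver}.

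Our second theorem removes the dimension restriction in \cite{BHM}. It also shows that local hypotheses suffice on simply connected manifolds.

\begin{theoB}
Let $(M^n,g)$ be a closed Einstein manifold with $\Lambda>0$.
\begin{enumerate}
\item If $(M,g)$ is a warped product of two closed manifolds, then it is unstable.
\item Suppose that $M$ is simply connected, and that some non-empty open subset of $M$ is a warped product or contains a totally geodesic hypersurface. Then $(M,g)$ is stable if and only if it is a round sphere.
\end{enumerate}
\end{theoB}

The second part covers all metrics with a non-zero hypersurface-orthogonal Killing field. Thus, among static vacuum spacetimes with a smooth, closed, simply connected Riemannian section and $\Lambda>0$, only de Sitter space has a stable one. The eigenvalues given by Theorems A and B need not be negative. However, we also show that every closed warped product with $n\leqslant10$ and non-constant warping function has a negative mode.

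The proof of Theorem A is modelled on the proof that a geodesic stops minimising after a conjugate point. We work at the value $\frac{n}{n-1}\Lambda$ instead of $2\Lambda$. At this value, called the partially massless point in physics \cite{DW,GLW}, the eigenvalues are counted by a local quadratic form whose kernel contains every trace-free Hessian. Given an umbilic hypersurface $\Sigma$, we write down a trace-free Hessian that vanishes on $\Sigma$, and we change its sign across $\Sigma$. This broken Jacobi field has zero energy. Its corner is the trace-free Ricci tensor of $\Sigma$, and rounding the corner makes the energy negative. The construction is an analogue of bending: on a hyperbolic manifold, a two-sided closed totally geodesic hypersurface produces a trace-free Codazzi tensor \cite{JM,Laf}, whose eigenvalue is exactly $\frac{n}{n-1}\Lambda$.

Sections \ref{secGeom} and \ref{secLich} contain the geometric and spectral background, and Section \ref{secMain} states the results. The quadratic form is introduced in Section \ref{secForm}. We apply it to umbilic hypersurfaces in Section \ref{secUmb} and to warped products in Section \ref{secWarp}. One calculation is deferred to Appendix \ref{annex}.

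\section{Hypersurfaces and warped structures in Einstein manifolds}
\label{secGeom}

Throughout, $(M,g)$ is a closed connected Einstein manifold of dimension $n\geqslant4$, and
$$\kappa=\frac{\Lambda}{n-1}.$$
In lower dimensions, Einstein metrics have constant curvature. The metric $g$ is real analytic in harmonic coordinates \cite{DK}. On functions, $\Delta=\tr\nabla^2$. Hypersurfaces are smooth, connected and embedded, and they may be one-sided.

\paragraph{Hypersurfaces.} Near a point of a hypersurface $\Sigma$, let $t$ be a signed distance to $\Sigma$, so that $g=dt^2+g_t$. Let $A=\nabla^2t=\frac12\partial_tg_t$. Let $J$ be the Jacobi form of $\partial_t$. Thus $J(\partial_t,\cdot)=0$, and $J(X,X)=\sec(X,\partial_t)$ for unit vectors $X\perp\partial_t$. The Riccati and Gauss equations are
\begin{align}
\nabla_{\partial_t}A&=-A^2-J,\label{riccati}\\
\Ric(g_t)&=\Lambda g_t-J+(\tr A)A-A^2.\label{gauss}
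\end{align}
Since $\partial_tA=\nabla_{\partial_t}A+2A^2$, they imply
\begin{equation}\label{evol}
\tfrac12\partial_t^2g_t=\Ric(g_t)-\Lambda g_t-(\tr A)A+2A^2.
\end{equation}

\begin{defi}
$\Sigma$ is (totally) umbilic if $A=ag_0$ along $\Sigma$ for some function $a$. It is totally geodesic if $a=0$.
\end{defi}

For an umbilic hypersurface, the contracted Codazzi equation gives $(n-2)\,da=0$, so $a$ is locally constant. Along $\Sigma$ we set
$$E=J-\kappa g_0.$$
This tensor is trace-free, satisfies $E(\partial_t,\cdot)=0$, and does not depend on the sign of $t$. By (\ref{gauss}),
\begin{equation}\label{ricsigma}
\Ric(g_0)=(n-2)(\kappa+a^2)g_0-E.
\end{equation}
Hence $E\equiv0$ if and only if the induced metric on $\Sigma$ is Einstein.

The next proposition is essentially due to Koiso \cite{Koi}. We include the proof because we need it for hypersurfaces that are not closed.

\begin{prop}\label{koiso}
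Let $\Sigma$ be a hypersurface of $M$, not necessarily closed.
\begin{enumerate}
\item If $\Lambda>0$ and $\Sigma$ is umbilic with $E\equiv0$, then $g$ has constant curvature.
\item If $M$ is simply connected and $\Sigma$ is totally geodesic, then $M$ contains a closed totally geodesic hypersurface.
\end{enumerate}
\end{prop}

\begin{proof}
For $X\in T\Sigma$, the function $t\mapsto g_t(X,X)$ is the squared norm of a Jacobi field, so it is analytic. Differentiating (\ref{evol}) shows that all $t$-derivatives of $g_t$ at $t=0$ are determined by the fields $g_0$ and $A|_{t=0}$. Therefore $g_t$ coincides with any solution of (\ref{evol}) that is analytic in $t$ and has the same initial data.

1. Rescale so that $\kappa=1$, and let $\varphi=\cos t+a\sin t$. By (\ref{ricsigma}) and the identity $\varphi^2+\varphi'^2=1+a^2$, the family $\varphi^2g_0$ solves (\ref{evol}). Thus, locally, $g=\varphi^2(ds^2+g_0)$ with $ds=dt/\varphi$. By the conformal invariance of the Weyl tensor $W$, the function $\varphi^4|W|^2$ is independent of $t$.

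Let $\gamma:\mathbb R\to M$ be a geodesic normal to $\Sigma$ at $t=0$. The analytic function $\varphi(t)^4|W|^2(\gamma(t))$ is constant near $0$, hence on $\mathbb R$. Since $\varphi$ has a zero, the constant is $0$. So $W$ vanishes on an open set, and by analyticity on $M$.

2. The family $g_{-t}$ solves (\ref{evol}) with the same initial data as $g_t$. Hence $t\mapsto-t$ is an isometry of a connected open subset of $M$. As $M$ is complete, analytic and simply connected, it extends to an isometry of $M$ (\cite{KN}, Chapter VI, Corollary 6.4). One component of its fixed point set is the required hypersurface.
\end{proof}

\paragraph{Warped products.} It is convenient to allow metrics that split only locally.

\begin{defi}
Let $m,b\geqslant1$ with $m+b=n$. A warped structure of rank $m$ on a connected open subset of $M$ is a pair $(\Pi,f)$, consisting of a symmetric $2$-tensor and a positive function, with the following property. Each point has a neighbourhood $B^b\times F^m$ on which $f$ is a function on $B$ and
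$$g=g_B+f^2g_F,\qquad \Pi=f^2g_F.$$
\end{defi}

We identify symmetric tensors with endomorphisms, so $\Pi$ is the projection onto the vertical space $TF$. With $u=\log f$, the standard formulas (\cite{Bes}, Section 9.J) give
\begin{equation}\label{structure}
\Pi(\nabla u)=0,\qquad(\nabla_X\Pi)(Y,Z)=-\Pi(X,Y)\,du(Z)-\Pi(X,Z)\,du(Y).
\end{equation}
For a vertical vector $V$ and a vertical plane $\pi$, they give
\begin{equation}\label{vertical}
\nabla_V\nabla f=f|du|^2V,\qquad\sec(\pi)=f^{-2}\sec_F(\pi)-|du|^2.
\end{equation}
The vertical part of the Einstein equation is
\begin{equation}\label{fibre}
\Ric(g_F)=c\,g_F,\qquad c=f^2(\Lambda+\Delta u).
\end{equation}
Here $c$ is locally both a function on $B$ and a function on $F$, so it is constant.

Conversely, an orthogonal projection $\Pi$ of rank $m$ and a function $u$ satisfying (\ref{structure}) define a warped structure. Indeed, (\ref{structure}) shows that $\ker\Pi$ is integrable with totally geodesic leaves, and that $\operatorname{im}\Pi$ is integrable with second fundamental form $-g(\cdot,\cdot)\nabla u$. In coordinates adapted to both foliations, this means that $g=g_B+e^{2u}g_F$.

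\section{The Lichnerowicz Laplacian and the stability thresholds}
\label{secLich}

On symmetric $2$-tensors, the Lichnerowicz Laplacian of $(M,g)$ is
$$\Delta_L=\nabla^*\nabla-2\mathring R+2\Lambda,$$
where $(\mathring RT)_{ij}=R_{ikjl}T^{kl}$ and the sign is such that $\mathring Rg=\Ric$. We write $(\Div T)_j=\nabla^iT_{ij}$. For a $1$-form $\omega$, let $D\omega$ be the trace-free symmetric part of $\nabla\omega$. The formal adjoint of $D$ is $-\Div$, and $Ddw$ is the trace-free Hessian of a function $w$.

We use two classical facts (see \cite{Lic}, \cite{Bes} and \cite{SS}, Section 2). First, every smooth trace-free symmetric tensor has an $L^2$-orthogonal decomposition
\begin{equation}\label{york}
T=h+D\omega,\qquad h\text{ TT}.
\end{equation}
Second, $\Delta_L$ preserves TT tensors and satisfies the local identity
\begin{equation}\label{commute}
\Delta_LD\omega=D(d^*d+dd^*)\omega.
\end{equation}
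From now on, eigenvalues of $\Delta_L$ are those of its restriction to TT tensors, counted with multiplicity. The smallest one is $\mu_{\min}$.

\paragraph{Geometric stability.} The second variation of the total scalar curvature in a TT direction $h$ is $-\frac12\int_M\langle(\Delta_L-2\Lambda)h,h\rangle$. The metric is \textit{stable} if $\mu_{\min}\geqslant2\Lambda$. Spherical space forms are stable, since they satisfy $\Delta_L=\nabla^*\nabla+2n\kappa$ on trace-free tensors.

\paragraph{Physical stability.} Let $\Lambda>0$. By the criterion of Gibbons and Hartnoll \cite{GH}, the generalised Schwarzschild--Tangherlini black hole with horizon $(M,g)$ is unstable if
\begin{equation}\label{bh}
\mu_{\min}<\frac{9-n}{4}\Lambda.
\end{equation}

Our results concern a value lying between these two thresholds.

\begin{defi}
We denote by $\sigma(g)$ the number of eigenvalues of $\Delta_L$ that are strictly smaller than $n\kappa=\frac{n}{n-1}\Lambda$.
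\end{defi}

If $\Lambda\geqslant0$, then $n\kappa\leqslant2\Lambda$, so the coindex is at least $\sigma(g)$.

\section{Main results}
\label{secMain}

The first theorem holds for any sign of $\Lambda$, and it contains Theorem A.

\begin{theo}\label{thmUmb}
Let $\Sigma_1,\dots,\Sigma_N$ be pairwise disjoint closed umbilic hypersurfaces of $M$, none of which is Einstein for its induced metric. Then
$$\sigma(g)\geqslant N.$$
If $\Lambda>0$ and $g$ does not have constant curvature, the condition on the induced metrics is automatically satisfied.
\end{theo}

The next two theorems contain Theorem B.

\begin{theo}\label{thmWarp}
Suppose that $\Lambda>0$ and that $(\Pi,f)$ is a warped structure of rank $m=n-b$ on all of $M$.
\begin{enumerate}
\item We have $\sigma(g)\geqslant1$.
\item If $f$ is not constant and $(m-4)(b-2)\leqslant4$, then $\mu_{\min}<0$. The inequality on $m$ and $b$ holds whenever $n\leqslant10$ or $m\leqslant4$.
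\end{enumerate}
\end{theo}

\begin{theo}\label{thmLocal}
Suppose that $\Lambda>0$ and that $M$ is simply connected and not a round sphere. If some non-empty open subset of $M$ contains a totally geodesic hypersurface or carries a warped structure, then $\sigma(g)\geqslant1$.
\end{theo}

A \textit{reflection} is an isometry whose fixed point set has a component of codimension one. Such a component is closed and totally geodesic. Theorem \ref{thmUmb} therefore gives the first assertion below. The others are known consequences of instability (\cite{BWZ}, Theorem C, and \cite{Kro}; see \cite{SS}, Section 2).

\begin{coro}
If $\Lambda>0$ and $g$ admits a reflection, then $g$ has constant curvature or is unstable. In the second case, its conformal class is not a local maximum of the Yamabe constant, and a non-trivial ancient normalised Ricci flow converges to $g$ backwards in time, modulo diffeomorphisms.
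\end{coro}

For metrics of cohomogeneity one, we obtain an explicit count.

\begin{coro}\label{corBohm}
Let $g$ be a cohomogeneity one Einstein metric with $\Lambda>0$, not of constant curvature. Suppose that its regular part has the form $dt^2+f_1(t)^2q_1+f_2(t)^2q_2$, where $q_1$ and $q_2$ are fixed metrics on two complementary distributions of the principal orbit. Then $\sigma(g)$ is at least the number of critical points of $f_1/f_2$ on the regular part. This number tends to infinity along Böhm's sequences on $S^{k+1}\times S^l$ and $S^{k+l+1}$.
\end{coro}

Finally, if $f$ is constant in Theorem \ref{thmWarp}, then $\Pi-\frac mng$ is parallel and lies in the kernel of $\Delta_L$. Together with (\ref{bh}), this gives the following result. It was proved in \cite{BHM} for $b=3$ and $m\in\{2,3\}$.

\begin{coro}
Let $M$ be a warped product of two closed manifolds, with $\Lambda>0$. If $n\leqslant8$, or if $n=9$ and the warping function is not constant, then the generalised Schwarzschild--Tangherlini black hole with horizon $M$ is unstable.
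\end{coro}

\rem{Consider the Einstein product $(S^p\times S^q,g_1+g_2)$. On $S^p$, the non-zero eigenvalues on functions, $1$-forms and symmetric $2$-tensors are at least $\frac{p}{p-1}\Lambda>n\kappa$, and similarly on $S^q$. Hence $\sigma=1$ and $\mu_{\min}=0$. This manifold has infinitely many mirrors, any two of which meet. So in Theorem \ref{thmUmb} equality can occur, disjointness is needed, and $n\kappa$ cannot be replaced by $0$. When $p=q$, the map $(x,y)\mapsto(y,-x)$ generates a free action of $\mathbb Z_4$ and changes the sign of the eigentensor $g_1-g_2$. The quotient has $\sigma=0$. Thus embeddedness is needed in Theorem \ref{thmUmb}, and simple connectivity is needed in Theorem \ref{thmLocal}.}

\section{A quadratic form that vanishes on Hessians}
\label{secForm}

In this section we show that $\sigma(g)$ can be estimated with test tensors that are neither transverse nor smooth. On trace-free symmetric tensors, we define
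$$\Pcal=\Delta_L-n\kappa+\frac{n}{n-1}D\Div.$$
Its bilinear form is
\begin{equation}\label{defQ}
Q(T,S)=\int_M\langle\nabla T,\nabla S\rangle-2\langle\mathring RT,S\rangle+(2\Lambda-n\kappa)\langle T,S\rangle-\frac{n}{n-1}\langle\Div T,\Div S\rangle.
\end{equation}
This form is symmetric and continuous on $H^1$. We write $Q(T)=Q(T,T)$. The last assertion of the following lemma is a version of the partially massless gauge symmetry \cite{DW,GLW}.

\begin{lem}\label{gauge}
For every $1$-form $\omega$ on an open subset of $M$,
$$\Pcal D\omega=\frac{n-2}{2(n-1)}Dd^*d\omega.$$
In particular, $\Pcal Ddw=0$ for every smooth function $w$.
\end{lem}

\begin{proof}
The Ricci identity and the Bochner formula $\nabla^*\nabla=d^*d+dd^*-\Lambda$ give
\begin{equation}\label{divD}
\Div D\omega=\tfrac12\left(-\nabla^*\nabla\omega-dd^*\omega+\Lambda\omega\right)+\tfrac1ndd^*\omega=-\tfrac12d^*d\omega-\tfrac{n-1}{n}dd^*\omega+\Lambda\omega.
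\end{equation}
Insert (\ref{commute}) and (\ref{divD}) in the definition of $\Pcal$. The terms in $dd^*\omega$ cancel, and so do the terms in $\omega$. The coefficient of $Dd^*d\omega$ is $1-\frac{n}{2(n-1)}$.
\end{proof}

\begin{prop}\label{criterion}
If $T=h+D\omega$ is smooth and decomposed as in (\ref{york}), then
\begin{equation}\label{lower}
Q(T)\geqslant\int_M\langle(\Delta_L-n\kappa)h,h\rangle.
\end{equation}
Consequently, if $Q$ is negative definite on an $N$-dimensional space of trace-free symmetric tensors of class $H^1$, then $\sigma(g)\geqslant N$.
\end{prop}

\begin{proof}
The tensor $\Pcal h=(\Delta_L-n\kappa)h$ is TT, so $Q(T)=Q(h)+Q(D\omega)$. Write $\omega=dw+\eta$ with $d^*\eta=0$. By Lemma \ref{gauge} and (\ref{divD}),
$$Q(D\omega)=Q(D\eta)=\frac{n-2}{2(n-1)}\int_M\left\langle d^*d\eta,\left(\tfrac12d^*d-\Lambda\right)\eta\right\rangle.$$
Expand $\eta$ in coclosed eigenforms of the Hodge Laplacian. If $\eta_j$ is such a form, with eigenvalue $\lambda_j\geqslant0$, then (\ref{divD}) gives $(\frac12\lambda_j-\Lambda)\|\eta_j\|^2=\|D\eta_j\|^2\geqslant0$. Hence $Q(D\omega)\geqslant0$, which proves (\ref{lower}).

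For the last assertion, approximating a basis in $H^1$ allows us to assume that the space consists of smooth tensors. By (\ref{lower}), the map $T\mapsto h$ is injective on this space, and $\Delta_L-n\kappa$ is negative definite on its image. We conclude by the min-max theorem.
\end{proof}

\section{Umbilic hypersurfaces}
\label{secUmb}

We now prove Theorem \ref{thmUmb}. The main step is the construction of the broken Jacobi field.

\begin{prop}\label{broken}
Let $\Sigma$ be a closed umbilic hypersurface and $\mathcal U$ a neighbourhood of $\Sigma$. There is a Lipschitz trace-free symmetric tensor $T_\Sigma$, supported in $\mathcal U$ and vanishing on $\Sigma$, such that
\begin{equation}\label{corner}
Q(T_\Sigma,S)=2\int_\Sigma\langle E,S\rangle
\end{equation}
for every Lipschitz trace-free symmetric tensor $S$. In particular, $Q(T_\Sigma)=0$.
\end{prop}

\begin{proof}
Choose $\delta>0$ such that the tube of radius $2\delta$ around $\Sigma$ is embedded and contained in $\mathcal U$. Let $\chi$ be an even smooth function, supported in $(-\delta,\delta)$ and equal to $1$ near $0$. For a local choice of the signed distance $t$, set
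$$w=\chi(t)\left(t+\frac a2t^2-\frac\kappa6t^3\right).$$
The opposite choice replaces $(t,a,w)$ by $(-t,-a,-w)$. Therefore
$$T_\Sigma=\operatorname{sign}(t)\,Ddw$$
is well defined on the tube minus $\Sigma$, even if $\Sigma$ is one-sided. We extend it by zero.

We have $\nabla^2w=w'A+w''dt^2$. Using $\nabla_{\partial_t}dt=0$ and (\ref{riccati}), we find at $t=0$
\begin{align*}
\nabla^2w&=ag_0+a\,dt^2=ag,\\
\nabla_{\partial_t}\nabla^2w&=aA-A^2-J-\kappa\,dt^2=-E-\kappa g.
\end{align*}
Taking trace-free parts, we see that $Ddw$ vanishes on $\Sigma$ and that $\nabla Ddw=-dt\otimes E$ there. In particular, $T_\Sigma$ is Lipschitz. Moreover, $\Div Ddw=-E(\partial_t,\cdot)=0$ on $\Sigma$.

Cut $M$ along $\Sigma$. We obtain a compact manifold $\hat M$ whose boundary is a double cover of $\Sigma$, and $T_\Sigma$ is smooth on $\hat M$ up to the boundary. If $\xi$ denotes the inward unit normal, then
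$$\nabla_\xi T_\Sigma=-E\quad\text{and}\quad\Div T_\Sigma=0\qquad\text{on }\partial\hat M.$$
In the interior, $\Pcal T_\Sigma=0$ by Lemma \ref{gauge}. Integrating (\ref{defQ}) by parts gives
$$Q(T_\Sigma,S)=\int_{\hat M}\langle\Pcal T_\Sigma,S\rangle-\int_{\partial\hat M}\left(\langle\nabla_\xi T_\Sigma,S\rangle-\frac{n}{n-1}\langle\Div T_\Sigma,S(\xi,\cdot)\rangle\right)=2\int_\Sigma\langle E,S\rangle.$$
Taking $S=T_\Sigma$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUmb}]
Choose pairwise disjoint neighbourhoods $\mathcal U_i$ of the $\Sigma_i$, and let $T_i=T_{\Sigma_i}$ be given by Proposition \ref{broken}. By (\ref{ricsigma}), the tensor $E_i$ of $\Sigma_i$ is not identically zero. Extend it to a smooth trace-free symmetric tensor $S_i$ supported in $\mathcal U_i$. By (\ref{corner}),
$$Q(T_i-\varepsilon S_i)=-4\varepsilon\int_{\Sigma_i}|E_i|^2+\varepsilon^2Q(S_i).$$
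This is negative for every $i$ if $\varepsilon>0$ is small. The tensors $T_i-\varepsilon S_i$ have disjoint supports, so they span an $N$-dimensional space on which $Q$ is negative definite. Proposition \ref{criterion} gives $\sigma(g)\geqslant N$. The last assertion of the theorem is the first part of Proposition \ref{koiso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBohm}]
The principal curvatures of a principal orbit are $f_1'/f_1$ and $f_2'/f_2$. The orbit is therefore umbilic exactly when $(f_1/f_2)'=0$, and Theorem \ref{thmUmb} gives the first assertion.

Now consider a Böhm sequence, with $n=k+l+1\leqslant9$ and $\Lambda=n-1$. For each metric in it, set
$$y=\log\frac{f_1}{f_2}-\frac12\log\frac{k-1}{l-1},\qquad H=k\frac{f_1'}{f_1}+l\frac{f_2'}{f_2}.$$
Subtracting the equations (\ref{fibre}) for the two spheres gives
\begin{equation}\label{sturm}
y''+Hy'+\rho y=0,\qquad\rho=\frac{l-1}{f_2^2}\cdot\frac{1-e^{-2y}}{y},
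\end{equation}
where the last quotient equals $2$ at $y=0$. By \cite{Ver}, Theorem 4.1, we have $f_1^2\to\frac{k-1}{n-2}\sin^2t$ and $f_2^2\to\frac{l-1}{n-2}\sin^2t$ along the sequence, smoothly on compact subsets of $(0,\pi)$. So the coefficients of (\ref{sturm}), viewed as a linear equation, converge to those of
$$z''+(n-1)\cot t\;z'+\frac{2(n-2)}{\sin^2t}\,z=0.$$
The indicial equation at $0$ is $s^2+(n-2)s+2(n-2)=0$, and its roots are not real because $n\leqslant9$. A non-zero solution $z$ thus changes sign infinitely often.

Given $N$, fix a compact interval in which $z$ changes sign $N+2$ times. Far along the sequence, some non-zero solution of the linear equation (\ref{sturm}) has at least $N+2$ zeros, by continuous dependence. By Sturm's separation theorem, $y$ has at least $N+1$ zeros, and hence at least $N$ critical points.
\end{proof}

\section{Warped products}
\label{secWarp}

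A warped product with an arbitrary fibre has no evident umbilic hypersurface, so we use other test tensors. Until the proof of Theorem \ref{thmLocal}, we assume that $\Lambda=n-1$ and that $(\Pi,f)$ is a warped structure on all of $M$.

Integrating $cf^{-2}=\Lambda+\Delta u$ shows that $c>0$, so $m\geqslant2$. After multiplying $f$ by a constant and rescaling $g_F$ accordingly, we may assume that $c=m-1$, that is,
\begin{equation}\label{lapu}
\Delta u=(m-1)f^{-2}-(n-1).
\end{equation}
We also have $b\geqslant2$. Otherwise the horizontal Ricci curvature would be $-mf''/f$, which is not positive at a minimum of $f$.

Let $\Pi_0=\Pi-\frac mng$. We test $Q$ on the tensors $f^s\Pi_0$. For $s=-n$ this tensor is TT, and it is the ballooning mode of \cite{GHP,BHM}. Proposition \ref{criterion} allows us to use any exponent. The following lemma is proved in Appendix \ref{annex}.

\begin{lem}\label{lemCalc}
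For every $s\in\mathbb R$, the tensor $T=f^s\Pi_0$ satisfies $\Div T=-\frac mn(s+n)f^sdu$ and
$$Q(T)+n\|T\|^2=\frac{m}{n-1}\,p(s)\int_Mf^{2s}|du|^2,$$
where $p(s)=(b-1)s^2+2(2n-2-m)s+m(n-2)$.
\end{lem}

The exponent that works in every dimension is $s=-1$. To see this, we introduce the function
$$\tau=\frac{|df|^2+f^2-1}{f}.$$
The next lemma is an integrated form of a scalar curvature bound of Case, Shu and Wei \cite{CSW}. Its proof uses a divergence identity similar to those of \cite{HPW}.

\begin{lem}\label{lemTau}
We have $\int_Mf^{-3}\tau<0$.
\end{lem}

\begin{proof}
Let
$$K=\nabla^2f+fg-f^{-1}\Pi.$$
By (\ref{vertical}), $K$ acts on vertical vectors as multiplication by $\tau$. Hence $\langle K,\Pi\rangle=m\tau$ and $|K|^2\geqslant m\tau^2$. By (\ref{lapu}),
$$\tr K=\Delta f+nf-mf^{-1}=\tau.$$
We have $\Div\nabla^2f=d\Delta f+(n-1)df$, and (\ref{structure}) gives $\Div\Pi=-m\,du$. Therefore
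$$\Div K=d(\Delta f+nf-mf^{-1})=d\tau.$$
Moreover, $2K(\nabla f,\cdot)=d(|df|^2+f^2)=d(f\tau)$.

Set $U=f^{-2}(K-\frac\tau m\Pi)$. This tensor is trace-free. Since $\tau$ is constant along the fibres,
$$f^2\Div U=d\tau+\tau\,du-2K(\nabla u,\cdot)=0.$$
So $U$ is TT, and it is $L^2$-orthogonal to $\nabla^2f+fg=K+f^{-1}\Pi$. This orthogonality reads
$$(m-1)\int_Mf^{-3}\tau=-\int_Mf^{-2}\left(|K|^2-\tau^2\right)\leqslant-(m-1)\int_Mf^{-2}\tau^2.$$
At a minimum of $f$, (\ref{lapu}) gives $f^2\leqslant\frac{m-1}{n-1}<1$, so $\tau\neq0$ there. The right-hand side is therefore negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWarp}]
1. We have $p(-1)=(m-3)(n-1)$ and $n|\Pi_0|^2=mb$. By Lemma \ref{lemCalc},
$$Q(f^{-1}\Pi_0)=m\int_Mf^{-2}\left((m-3)|du|^2-b\right).$$
On the other hand, (\ref{lapu}) gives $(m-1)f^{-1}\tau=(m-1)|du|^2-b-\Delta u$. Since $\int_Mf^{-2}\Delta u=2\int_Mf^{-2}|du|^2$, we obtain
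$$Q(f^{-1}\Pi_0)=m(m-1)\int_Mf^{-3}\tau.$$
This is negative by Lemma \ref{lemTau}, and Proposition \ref{criterion} gives $\sigma(g)\geqslant1$.

2. The discriminant of $p$ is $4(n-1)\big(4-(m-4)(b-2)\big)$, which is non-negative by assumption. Moreover,
$$p(-n)=(n-1)\big((n-2)(b-2)-4\big).$$
These two numbers cannot both vanish, so $-n$ is not a double root. Thus $p$ has a real root $s\neq-n$.

Decompose $T=f^s\Pi_0$ as $h+D\omega$. Since $f$ is not constant, $\Div T\neq0$, and so $D\omega\neq0$. By (\ref{lower}) and Lemma \ref{lemCalc},
$$\int_M\langle\Delta_Lh,h\rangle\leqslant Q(T)+n\|h\|^2=-n\|D\omega\|^2<0.$$
Hence $\mu_{\min}<0$. Finally, if $m\leqslant4$, then $(m-4)(b-2)\leqslant0$. If $m>4$ and $n\leqslant10$, the two factors are non-negative with sum at most $4$, so their product is at most $4$.
\end{proof}

It remains to pass from local to global hypotheses.

\begin{proof}[Proof of Theorem \ref{thmLocal}]
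If $M$ contains a totally geodesic hypersurface, it contains a closed one by Proposition \ref{koiso}, and Theorem \ref{thmUmb} applies.

Now let $(\Pi,f)$ be a warped structure on a connected open set $\mathcal V=B\times F$. If $m=1$, the slices $B\times\{x\}$ are totally geodesic hypersurfaces. So we may assume that $m\geqslant2$.

Let $C=f^2\Pi$ and $\phi=\frac1m\tr C=f^2$. By (\ref{structure}),
\begin{equation}\label{killing}
\begin{gathered}
C^2=\phi\,C,\qquad C(\nabla\phi)=0,\\
2\phi\,(\nabla_XC)(Y,Z)=2\,d\phi(X)C(Y,Z)-d\phi(Y)C(X,Z)-d\phi(Z)C(X,Y).
\end{gathered}
\end{equation}
In particular $(\nabla_XC)(X,X)=0$, so $C$ is a Killing tensor. Killing tensors correspond to the parallel sections of a vector bundle, for a connection built from $g$ and its curvature \cite{BCEG}. This connection is analytic, so its local and restricted holonomy groups agree (\cite{KN}, Chapter II, Theorem 10.8). As $M$ is simply connected, $C$ extends to an analytic Killing tensor on $M$. The identities (\ref{killing}), with $\phi=\frac1m\tr C$, then hold everywhere.

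Let $\Omega$ be the component of $\{\phi>0\}$ containing $\mathcal V$. On $\Omega$, the tensor $\Pi=C/\phi$ is an orthogonal projection of rank $m$, and it satisfies (\ref{structure}) with $f=\sqrt\phi$. So the warped structure extends to $\Omega$. If $\Omega=M$, we conclude by Theorem \ref{thmWarp}.

Otherwise, let $x\in\mathcal V$, and let $\gamma$ be a shortest geodesic from $x$ to $M\setminus\Omega$. At its endpoint, $\phi=0$, and hence $C=0$ by (\ref{killing}). Since $C(\dot\gamma,\dot\gamma)$ is constant, $\gamma$ is horizontal. Take two vertical planes $\pi_1,\pi_2$ at $x$ and parallel transport them along $\gamma$. In each local splitting they stay vertical, and their projections to the fibre do not change. By (\ref{vertical}), the quantity
$$f^2\big(\sec(\pi_1)-\sec(\pi_2)\big)=\sec_F(\pi_1)-\sec_F(\pi_2)$$
is constant along $\gamma$. It tends to $0$ at the endpoint, because $f\to0$ and the curvature of $M$ is bounded.

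Together with (\ref{fibre}), this shows that $F$ has constant curvature. It therefore contains a totally geodesic hypersurface $F'$. Then $B\times F'$ is a totally geodesic hypersurface of $M$, and we are back in the first case.
\end{proof}

\begin{thebibliography}{B\v CEG06}

\bibitem[BHM16]{BHM} W. Batat, S. J. Hall and T. Murphy, \textit{Destabilising compact warped product Einstein manifolds}, arXiv:1607.05766.

\bibitem[Bes87]{Bes} A. L. Besse, \textit{Einstein Manifolds}, Springer, 1987.

\bibitem[BO23]{BO} O. Biquard and T. Ozuch, \textit{Instability of conformally Kähler, Einstein metrics}, arXiv:2310.10109.

\bibitem[Böh98]{Boh} C. Böhm, \textit{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. 134 (1998), 145--176.

\bibitem[BWZ04]{BWZ} C. Böhm, M. Wang and W. Ziller, \textit{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. 14 (2004), 681--733.

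\bibitem[B\v CEG06]{BCEG} T. Branson, A. \v Cap, M. Eastwood and A. R. Gover, \textit{Prolongations of geometric overdetermined systems}, Internat. J. Math. 17 (2006), 641--664.

\bibitem[BH26]{BH} T. Buttsworth and L. Hodgkinson, \textit{Computationally assisted proof of a novel $O(3)\times O(10)$-invariant Einstein metric on $S^{12}$}, 2026.

\bibitem[CSW11]{CSW} J. Case, Y.-J. Shu and G. Wei, \textit{Rigidity of quasi-Einstein metrics}, Differential Geom. Appl. 29 (2011), 93--100.

\bibitem[Del26]{Del} E. Delay, \textit{Symmetry breaking Poincaré--Einstein metrics and non-extendable boundary Killing fields}, arXiv:2611.30754.

\bibitem[DW01]{DW} S. Deser and A. Waldron, \textit{Partial masslessness of higher spins in (A)dS}, Nuclear Phys. B 607 (2001), 577--604.

\bibitem[DK81]{DK} D. DeTurck and J. Kazdan, \textit{Some regularity theorems in Riemannian geometry}, Ann. Sci. École Norm. Sup. 14 (1981), 249--260.

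\bibitem[GH90]{GHle} G. W. Gibbons and J. B. Hartle, \textit{Real tunneling geometries and the large-scale topology of the universe}, Phys. Rev. D 42 (1990), 2458--2468.

\bibitem[GH02]{GH} G. W. Gibbons and S. A. Hartnoll, \textit{Gravitational instability in higher dimensions}, Phys. Rev. D 66 (2002), 064024.

\bibitem[GHP03]{GHP} G. W. Gibbons, S. A. Hartnoll and C. N. Pope, \textit{Bohm and Einstein--Sasaki metrics, black holes and cosmological event horizons}, Phys. Rev. D 67 (2003), 084024.

\bibitem[GLW14]{GLW} A. R. Gover, E. Latini and A. Waldron, \textit{Metric projective geometry, BGG detour complexes and partially massless gauge theories}, arXiv:1409.6778.

\bibitem[HPW12]{HPW} C. He, P. Petersen and W. Wylie, \textit{On the classification of warped product Einstein metrics}, Comm. Anal. Geom. 20 (2012), 271--311.

\bibitem[Hua26]{Hua} Y. Huang, \textit{An $SO(3)\times SO(8)$-invariant Einstein metric on $S^3\times S^7$}, arXiv:2606.08888.

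\bibitem[JM87]{JM} D. Johnson and J. J. Millson, \textit{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete Groups in Geometry and Analysis, Birkhäuser, 1987, 48--106.

\bibitem[KN63]{KN} S. Kobayashi and K. Nomizu, \textit{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem[Koi81]{Koi} N. Koiso, \textit{Hypersurfaces of Einstein manifolds}, Ann. Sci. École Norm. Sup. 14 (1981), 433--443.

\bibitem[Krö20]{Kro} K. Kröncke, \textit{Stability of Einstein metrics under Ricci flow}, Comm. Anal. Geom. 28 (2020), 351--394.

\bibitem[Laf83]{Laf} J. Lafontaine, \textit{Modules de structures conformes plates et cohomologie de groupes discrets}, C. R. Acad. Sci. Paris 297 (1983), 655--658.

\bibitem[Lic61]{Lic} A. Lichnerowicz, \textit{Propagateurs et commutateurs en relativité générale}, Publ. Math. IHÉS 10 (1961), 5--56.

\bibitem[NW23]{NW} J. Nienhaus and M. Wink, \textit{Einstein metrics on the ten-sphere}, arXiv:2303.04832.

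\bibitem[Ozu26a]{OzA} T. Ozuch, \textit{Stability of gravitational instantons with a bounded Killing vector field}, arXiv:2608.31008.

\bibitem[Ozu26b]{OzB} T. Ozuch, \textit{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem[SS25]{SS} P. Schwahn and U. Semmelmann, \textit{Einstein metrics, their moduli spaces and stability}, arXiv:2507.18463.

\bibitem[Ver26]{Ver} G. Verger, \textit{Instability of Böhm's Einstein metrics}, arXiv:2608.25865.

\bibitem[Wan26]{Wan} Q. S. Wang, \textit{Doubly warped product Einstein metrics on spheres}, arXiv:2606.05519.

\end{thebibliography}

\appendix

\section{Calculation of the quadratic form on a warped product}
\label{annex}

We prove Lemma \ref{lemCalc}. By (\ref{structure}),
$$|\Pi_0|^2=\frac{mb}{n},\qquad|\nabla\Pi_0|^2=2m|du|^2,\qquad\Div\Pi_0=-m\,du,\qquad\Pi_0(\nabla u,\cdot)=-\frac mn\,du.$$
Since $|\Pi_0|$ is constant, the tensor $T=f^s\Pi_0$ satisfies
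$$|\nabla T|^2=\left(\frac{mb}{n}s^2+2m\right)f^{2s}|du|^2,\qquad\Div T=-\frac mn(s+n)f^s\,du.$$

Next we compute the curvature term. Let $(e_\alpha)$ be a vertical orthonormal frame. By (\ref{vertical}) and (\ref{fibre}),
$$\langle\mathring R\Pi,\Pi\rangle=\sum_{\alpha\neq\beta}\sec(e_\alpha,e_\beta)=m(\Lambda+\Delta u)-m(m-1)|du|^2.$$
The symmetric operator $\Lambda-\mathring R$ annihilates $g$. Hence
$$2\langle(\Lambda-\mathring R)\Pi_0,\Pi_0\rangle=2\langle(\Lambda-\mathring R)\Pi,\Pi\rangle=-2m\Delta u+2m(m-1)|du|^2.$$

We insert these expressions in (\ref{defQ}), with $\kappa=1$, and use $\int_Mf^{2s}\Delta u=-2s\int_Mf^{2s}|du|^2$. This gives
$$Q(T)+n\|T\|^2=\left[\frac{mb}{n}s^2+4ms+2m^2-\frac{m^2(s+n)^2}{n(n-1)}\right]\int_Mf^{2s}|du|^2.$$
Since $b(n-1)-m=n(b-1)$, the bracket equals
$$\frac{m}{n-1}\Big[(b-1)s^2+2(2n-2-m)s+m(n-2)\Big]=\frac{m}{n-1}\,p(s).$$

\end{document}
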